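\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\wt}{\operatorname{wt}}

\title[A short enumeration of SYK graphs of fixed order]{A short asymptotic enumeration of the colored Sachdev-Ye-Kitaev graphs of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fusy, Lionni and Tanasa on the asymptotic number of graphs of fixed order in the $1/N$ expansion of the colored Sachdev-Ye-Kitaev (SYK) model.

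When all connectivity conditions are dropped, the colors become independent and the graphs are counted by a hypergeometric series. Its differential equation gives the asymptotic estimate. A closed formula in its derivatives shows that almost every connected graph of fixed order is an SYK graph. One argument covers every $q\geq3$, for both bipartite and general graphs.
\end{abstract}

\maketitle

\section{Introduction}

The Feynman graphs of the colored Sachdev-Ye-Kitaev (SYK) model are edge-colored graphs, and the power of $1/N$ that a graph carries is called its \emph{order}. The graphs of the first few orders were described by Bonzom, Lionni and Tanasa \cite{BLT}. Fusy, Lionni and Tanasa \cite{FLT} then found the asymptotic number of graphs of any fixed order.

Their proof, the only earlier one that we know of, starts from a bijection with constellations \cite{Lionni}, of which a signed version handles non-bipartite graphs. Constellations are reduced to cores and then to kernels, six types of chains are enumerated, and the dominant kernels are identified and counted. The connectivity condition of the model is then obtained by constructing paths in the graph, with separate arguments for $q>3$ and $q=3$.

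In this paper we prove the same theorem without any of these structures. We count perfect matchings by inserting one edge at a time, and everything else is read off the resulting series. The only outside tools are the exponential formula and two textbook facts of singularity analysis, which are also used in \cite{FLT} and are stated in Section~\ref{sec:sing}.

\subsection{Colored graphs, SYK graphs and their order}
We fix an integer $q\geq3$ and use the terminology of \cite{FLT}.

\begin{definition}
A \emph{colored graph} is a connected multigraph whose edge set is partitioned into $q+1$ perfect matchings, with colors $0,1,\dots,q$. To \emph{root} it is to choose a color-0 edge and a direction on it. We write $R_0(G)$ for the number of components of the spanning subgraph of $G$ with colors $1,\dots,q$. If $R_0(G)=1$, then $G$ is an \emph{SYK graph}.
\end{definition}

\begin{definition}
For $1\le i\le q$, the edges of colors $0$ and $i$ form disjoint cycles. Let $F_0(G)$ be the number of these cycles, summed over $i$. If $G$ has $2n$ vertices, its \emph{order} is
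\[
\delta_0(G)=1+(q-1)n-F_0(G).
\]
\end{definition}

\subsection{Statement of the main result}
Among the rooted colored graphs with $2n$ vertices and order $\delta$, taken up to isomorphism, let $\tilde g_{n,\delta}$ count all graphs, $g_{n,\delta}$ the bipartite ones, $\tilde c_{n,\delta}$ the SYK graphs, and $c_{n,\delta}$ the bipartite SYK graphs. Define $m_1=1$ and\footnote{The sequence begins $1,5,60,1105$, and for $\delta\ge2$ it counts rooted trivalent maps with $2\delta-2$ vertices. Indeed, \eqref{eq:m} is a form of the Riccati equation for these maps, see \cite[Sec.~5]{CK}. We only use the recurrence.}
\begin{equation}\label{eq:m}
m_\delta=(6\delta-8)\,m_{\delta-1}+\sum_{a=1}^{\delta-1}m_a\,m_{\delta-a}\qquad(\delta\geq2).
\end{equation}
Set $\gamma=q^q/(q-1)^{q-1}$, $\ \kappa_0=\sqrt{q/(2\pi(q-1)^3)}$, and
\begin{equation}\label{eq:kappa}
\kappa_\delta=\frac{m_\delta}{\Gamma\bigl(\frac{3\delta-1}2\bigr)}\cdot\frac2{q(q-1)}\Bigl(\frac{q-1}{2q^3}\Bigr)^{(3\delta-1)/2}\Bigl(\frac{q^4}4\Bigr)^{\delta}\qquad(\delta\geq1).
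\end{equation}

\begin{theorem}[{\cite[Thm.~1.1]{FLT}}]\label{thm:main}
Fix $q\geq3$ and $\delta\geq0$. As $n\to\infty$, each of $g_{n,\delta}$, $c_{n,\delta}$, $2^{-\delta}\tilde g_{n,\delta}$ and $2^{-\delta}\tilde c_{n,\delta}$ equals
\begin{equation}\label{eq:main}
\kappa_\delta\, n^{3(\delta-1)/2}\,\gamma^n\,\bigl(1+O(n^{-1/2})\bigr).
\end{equation}
\end{theorem}

Let us point out that the statement in the arXiv version of \cite{FLT} has $\gamma=(q+1)^{q+1}/q^q$. This is a misprint: the proof given there leads to the value above, as does the case $\delta=0$, where $g_{n,0}=\frac1{qn+1}\binom{qn+1}n$.

The proof has three steps. In Section~\ref{sec:match} we express both $g_{n,\delta}$ and $\tilde g_{n,\delta}$ through one series $A$. In Section~\ref{sec:enum} we derive \eqref{eq:main} for these two numbers from the differential equation of $A$. In Section~\ref{sec:conn} we show that the proportion of non-SYK graphs is $O(n^{-3(q-2)/2})$.

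Several ingredients are borrowed. Encoding colored graphs by permutations or matchings is standard (see e.g.~\cite{Gurau}), and so is the insertion argument of Lemma~\ref{lem:insert}. The passage from a hypergeometric series to a Riccati-type equation for its logarithmic derivative is familiar from the enumeration of maps regardless of genus, see Arqu\`es and B\'eraud \cite{AB} and especially Ciobanu and Kolpakov \cite{CK}. The linear equation \eqref{eq:lin} is a special case of the quantum curve for weighted Hurwitz numbers \cite[Thm.~6.1]{ACEH}. The induction on the order is modeled on Wright's treatment of connected graphs of fixed excess \cite{Wright} (see also \cite{FSS}). What we add is the application of these ideas to Thm.~\ref{thm:main}, and the treatment of the SYK condition by the identity of Lemma~\ref{lem:W}, which we have not seen elsewhere.

\section{Colored graphs as tuples of matchings}\label{sec:match}

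We compute with formal power series in $z$ whose coefficients are Laurent series in $t$. Put
\[
\theta=z\,\partial_z,\qquad p_n=\prod_{k=0}^{n-1}(1+kt),\qquad A=\sum_{n\geq0}\frac{p_n^q}{n!}\Bigl(\frac zt\Bigr)^n,\qquad \cG=\frac{t\,\theta A}{A}.
\]

\begin{definition}
A \emph{labeled graph} of size $n\geq0$ has vertices $\pm1,\dots,\pm n$, color-0 edges $\{k,-k\}$, and arbitrary perfect matchings $M_1,\dots,M_q$ for the other colors. It need not be connected. A matching or a labeled graph is \emph{polarized} if each of its edges joins vertices of opposite signs.
\end{definition}

For a perfect matching $M$ of $\{\pm1,\dots,\pm n\}$, let $\ell(M)$ be $n$ minus the number of cycles that $M$ forms with the color-0 edges.

\begin{lemma}\label{lem:insert}
We have $\ \displaystyle\sum_{M}(t/2)^{\ell(M)}=\sum_{M\ \mathrm{polarized}}t^{\ell(M)}=p_n$.
\end{lemma}

\begin{proof}
Start from a matching with $k$ edges and introduce a new color-0 edge $\{u,v\}$. We can match $u$ with $v$, which creates a cycle and leaves $\ell$ unchanged. Or we can replace one of the $k$ edges $\{x,y\}$ by $\{x,u\},\{v,y\}$ or by $\{x,v\},\{u,y\}$, which lengthens a cycle and increases $\ell$ by one. Every matching of the larger set arises exactly once in this way. For polarized matchings, exactly one of the two replacements is allowed. In both sums the insertion therefore contributes a factor $1+kt$.
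\end{proof}

For a labeled graph $G$ of size $n$, let
\[
\chi(G)=(q-1)n-F_0(G)=-n+\sum_{i=1}^q\ell(M_i),\qquad \wt(G)=\Bigl(\frac t2\Bigr)^{\chi(G)}\frac{z^n}{2^n\,n!}.
\]
The parameter $\chi$ is additive over components, and equals $\delta_0-1$ for a connected graph.

\begin{prop}\label{prop:log}
We have $\ \displaystyle \cG=\sum_{n,\delta}g_{n,\delta}\,z^nt^\delta=\sum_{n,\delta}2^{-\delta}\tilde g_{n,\delta}\,z^nt^\delta$.
\end{prop}

\begin{proof}
The $q$ matchings are chosen independently, so Lemma~\ref{lem:insert} gives
\[
A=\sum_G\wt(G)=\sum_{G\ \mathrm{polarized}}t^{\chi(G)}\frac{z^n}{n!}.
\]
By the exponential formula, with the color-0 edges as labeled atoms, $\log A$ is either of these sums restricted to connected graphs. A rooted colored graph has no non-trivial automorphism. It thus has $2^{n-1}(n-1)!$ labelings in which the root goes from $1$ to $-1$. If it is bipartite then $(n-1)!$ of them are polarized, and otherwise none is. Hence
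\begin{equation}\label{eq:log}
\log A=\sum_{n,\delta}\frac{2^{-\delta}\tilde g_{n,\delta}}n\,z^nt^{\delta-1}=\sum_{n,\delta}\frac{g_{n,\delta}}n\,z^nt^{\delta-1},
\end{equation}
and it remains to apply $t\theta$.
\end{proof}

In particular we recover the relation $\tilde g_{n,\delta}=2^\delta g_{n,\delta}$ of \cite{FLT}.

\section{Enumeration at fixed order}\label{sec:enum}

\subsection{An exact recurrence}
Since $p_{n+1}=(1+nt)\,p_n$, we have
\begin{equation}\label{eq:lin}
t\theta A=z\,(1+t\theta)^qA.
\end{equation}
Moreover $t\theta(Af)=A\cdot(\cG+t\theta)f$ for every series $f$. Dividing \eqref{eq:lin} by $A$ therefore gives
\begin{equation}\label{eq:ric}
\cG=z\,(U+t\theta)^q\,1,\qquad\text{where } U=1+\cG,
\end{equation}
the operator $U+t\theta$ being applied $q$ times to the constant $1$. By induction on $n$, this shows that $[z^n]\cG$ is a polynomial in $t$, so that orders are non-negative. Write $\cG=\sum_{\delta\geq0}\cG_\delta(z)\,t^\delta$ and $T=1+\cG_0$. At $t=0$, Eq.~\eqref{eq:ric} reads $T=1+zT^q$, whence
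\begin{equation}\label{eq:T}
\frac1T=1-zT^{q-1},\qquad \frac{z}{1-qzT^{q-1}}=\frac{\theta T}{T^q}.
\end{equation}

\begin{lemma}\label{lem:rec}
For $\delta\geq1$,
\begin{equation}\label{eq:rec}
\cG_\delta=\binom q2\frac{\theta T}{T^2}\Bigl(\theta\cG_{\delta-1}+\sum_{a=1}^{\delta-1}\cG_a\,\cG_{\delta-a}\Bigr)+\frac{\theta T}{T^q}\,E_\delta,
\end{equation}
where $E_\delta$ is a finite sum of terms of the form
\begin{equation}\label{eq:term}
T^e\prod_{i=1}^k\theta^{r_i}\cG_{a_i},\qquad\text{with}\quad a_i+r_i\geq1\quad\text{and}\quad\sum_{i=1}^k(a_i+r_i)=\delta,
\end{equation}
for which $k+\sum_i r_i\geq3$. In particular, only series $\cG_a$ with $a<\delta$ occur on the right of \eqref{eq:rec}.
\end{lemma}

\begin{proof}
By Leibniz's rule and induction on the exponent,
\[
(U+t\theta)^q\,1=U^q+\binom q2U^{q-2}\,t\theta U+\cdots,
\]
where the omitted terms are products $\prod_i\bigl((t\theta)^{r_i}U\bigr)$ with $\sum_i r_i\geq2$. Substitute $U=T+\sum_{a\geq1}\cG_at^a$ and extract the coefficient of $t^\delta$. As $\theta T=\theta\cG_0$, the result is a sum of terms \eqref{eq:term}. Those with $k+\sum_i r_i\leq2$ come from the two displayed products, and they add up to
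\[
qT^{q-1}\cG_\delta+\binom q2T^{q-2}\Bigl(\sum_{a=1}^{\delta-1}\cG_a\,\cG_{\delta-a}+\theta\cG_{\delta-1}\Bigr).
\]
We insert this in \eqref{eq:ric} and solve for $\cG_\delta$ using \eqref{eq:T}.
\end{proof}

\subsection{Singularity analysis}\label{sec:sing}
Let $Z=\sqrt{1-\gamma z}$. Denote by $\cR$ the ring of power series in $z$ that continue analytically to a disc $|z|<1/\gamma+\varepsilon$ slit along $[1/\gamma,\infty)$, for some $\varepsilon>0$, and that are meromorphic functions of $Z$ near $Z=0$. We have
\begin{equation}\label{eq:thetaZ}
\theta Z^k=\tfrac k2\bigl(Z^k-Z^{k-2}\bigr),
\end{equation}
so $\theta$ preserves $\cR$, and $f=O(Z^k)$ implies $\theta f=O(Z^{k-2})$ for $f\in\cR$. We use the following two facts.

\smallskip
\noindent{\bf Singular inversion} \cite[Thm.~VI.6 and its proof]{FS}. Let $\phi$ be a polynomial of degree at least two, all of whose coefficients are positive. Let $\tau>0$ solve $\phi(\tau)=\tau\phi'(\tau)$, and let $\gamma=\phi(\tau)/\tau$. Then the power series solution of $y=z\phi(y)$ lies in $\cR$, and $y=\tau-\sqrt{2\phi(\tau)/\phi''(\tau)}\,Z+O(Z^2)$.

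\smallskip
\noindent{\bf Transfer} \cite[Thms.~VI.1 and VI.3]{FS}. If $f\in\cR$ and $f=uZ^{-k}+O(Z^{1-k})$ for an integer $k$, then
\begin{equation}\label{eq:transfer}
[z^n]f=\gamma^n\,n^{k/2-1}\Bigl(\frac u{\Gamma(k/2)}+O(n^{-1/2})\Bigr),
\end{equation}
where $1/\Gamma$ vanishes at the non-positive integers.

\smallskip
For $\phi(y)=(1+y)^q$ we find $\tau=1/(q-1)$ and the value of $\gamma$ in Thm.~\ref{thm:main}. Thus $T\in\cR$, and
\begin{equation}\label{eq:Tsing}
T=\frac q{q-1}-bZ+O(Z^2),\qquad\text{with}\quad b=\sqrt{\frac{2q}{(q-1)^3}}.
\end{equation}

\begin{prop}\label{prop:sing}
For $\delta\geq1$, we have $\cG_\delta\in\cR$ and $\cG_\delta=u_\delta Z^{1-3\delta}+O(Z^{2-3\delta})$, where $u_\delta=2b\,(8b)^{-\delta}m_\delta$.
\end{prop}

\begin{proof}
By \eqref{eq:Tsing}, the same expansion holds for $\cG_0-\tau$, with $u_0=-b$. We proceed by induction on $\delta$. Since $1/T\in\cR$ by \eqref{eq:T}, Lemma~\ref{lem:rec} shows that $\cG_\delta\in\cR$.

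Each factor $\theta^r\cG_a$ of a term of $E_\delta$ is $O(Z^{1-3a-2r})$. The term itself is then $O(Z^{k+\sum r_i-3\delta})$, so that $E_\delta=O(Z^{3-3\delta})$. On the other hand, \eqref{eq:thetaZ} and \eqref{eq:Tsing} give $\binom q2\theta T/T^2=1/(2bZ)+O(1)$. Hence \eqref{eq:rec} yields an expansion of the required form, with
\[
2b\,u_\delta=\frac{3\delta-4}2\,u_{\delta-1}+\sum_{a=1}^{\delta-1}u_a\,u_{\delta-a}.
\]
For $\delta=1$ this gives $u_1=1/4$, as claimed. For $\delta\geq2$, the substitution $u_a=2b\,(8b)^{-a}m_a$ turns it into \eqref{eq:m}.
\end{proof}

By \eqref{eq:transfer}, the number $g_{n,\delta}=2^{-\delta}\tilde g_{n,\delta}$ has the form \eqref{eq:main} for every $\delta\geq0$, with constant $u_\delta/\Gamma(\frac{3\delta-1}2)$. For $\delta=0$ this constant is $b/(2\sqrt\pi)=\kappa_0$. For $\delta\geq1$ it agrees with \eqref{eq:kappa}, because
\[
\frac2{q(q-1)}\Bigl(\frac{q-1}{2q^3}\Bigr)^{-1/2}=2b\qquad\text{and}\qquad\Bigl(\frac{q-1}{2q^3}\Bigr)^{3/2}\,\frac{q^4}4=\frac1{8b}.
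\]

\section{The connectivity condition}\label{sec:conn}

To detect the graphs with $R_0\geq2$, we consider the sum over all labeled graphs
\[
W=\sum_G2^{R_0(G)}\wt(G).
\]
Here $2^{R_0(G)}$ is the number of ways to paint the vertices red and blue so that every edge of non-zero color has both ends painted alike. Once the painting is fixed, the $q$ matchings are again independent, and this is why $W$ can be computed.

\subsection{Counting painted graphs}

\begin{lemma}\label{lem:W}
With the convention $(-1)!!=1$, we have
\begin{equation}\label{eq:W}
W=\sum_{j\geq0}\frac{4^j}{(2j)!}\biggl(\frac{(2j-1)!!\;t^j}{2^j\,p_j}\biggr)^{q}\bigl(z^j\partial_z^jA\bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
We choose the painting first. Call a color-0 edge red, blue or mixed according to the paint on its ends. The red vertices must be matched among themselves, so the number of mixed edges is even. There are $4^j\,n!/\bigl((2j)!\,r!\,s!\bigr)$ paintings with $2j$ mixed, $r$ red and $s$ blue edges, where $n=2j+r+s$.

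Let us sum $(t/2)^{\ell(M)}$ over the matchings $M$ that respect such a painting. Suppose first that $r=s=0$. The $2j$ red vertices can be matched in $(2j-1)!!$ ways. Together with the mixed edges, each choice forms $j$ paths that pair up the blue vertices. We apply Lemma~\ref{lem:insert} to the blue vertices, with these $j$ paths in the role of color-0 edges. Since $\ell(M)$ is $2j$, rather than $j$, minus the number of cycles, the sum is $(2j-1)!!\,(t/2)^j\,p_j$.

Next we insert the red color-0 edges one at a time, as in the proof of Lemma~\ref{lem:insert}. Only edges of $M$ with red ends can be replaced, and there are successively $j,j+1,\dots,j+r-1$ of them. This gives a factor $p_{j+r}/p_j$. Likewise the blue edges give $p_{j+s}/p_j$. Taking the product over the $q$ colors, we obtain
\[
W=\sum_{j,r,s\geq0}\frac{4^j}{(2j)!\,r!\,s!}\Bigl(\frac zt\Bigr)^{2j+r+s}\biggl(\frac{(2j-1)!!\;t^j\,p_{j+r}\,p_{j+s}}{2^j\,p_j}\biggr)^q.
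\]
The sums over $r$ and over $s$ each produce $\sum_r p_{j+r}^q\,(z/t)^{j+r}/r!=z^j\partial_z^jA$.
\end{proof}

\subsection{Almost all graphs are SYK graphs}

\begin{prop}\label{prop:conn}
For $q\geq3$ and $\delta\geq0$, we have $\tilde g_{n,\delta}-\tilde c_{n,\delta}=O\bigl(n^{3(\delta-q+1)/2}\,\gamma^n\bigr)$.
\end{prop}

\begin{proof}
The factor $2^{R_0}$ is multiplicative over components, so the exponential formula gives
\[
\frac W{A^2}=\exp\Bigl(\sum_{G\ \mathrm{connected}}\bigl(2^{R_0(G)}-2\bigr)\wt(G)\Bigr).
\]
The sum in the exponent has non-negative coefficients, which are therefore at most those of $W/A^2$. In this sum each non-SYK graph has a factor $2^{R_0}-2\geq1$. Counting labelings as in \eqref{eq:log}, we get
\begin{equation}\label{eq:bound}
\tilde g_{n,\delta}-\tilde c_{n,\delta}\leq2^\delta\,n\,[z^nt^{\delta-1}]\frac W{A^2}.
\end{equation}

Call a series $\sum_{k\geq0}f_k(z)\,t^k$ \emph{tame} if $f_k\in\cR$ and $f_k=O(Z^{-3k})$ for all $k$. Tame series form a ring, which contains $\bQ[[t]]$ and is stable under $t\theta$. It also contains $\cG$, by \eqref{eq:Tsing} and Prop.~\ref{prop:sing}. The series $Q_j=t^jz^j(\partial_z^jA)/A$ satisfy
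\[
Q_0=1,\qquad Q_{j+1}=(\cG+t\theta-jt)\,Q_j,
\]
so they are all tame. Since $p_j$ is invertible in $\bQ[[t]]$, dividing \eqref{eq:W} by $A^2$ gives
\begin{equation}\label{eq:WA}
\frac W{A^2}=1+\sum_{j\geq1}t^{(q-2)j}\,\alpha_j(t)\,Q_j^2,\qquad\text{with }\alpha_j\in\bQ[[t]].
\end{equation}
As $q\geq3$, only finitely many $j$ contribute to each power of $t$. Thus $W/A^2-1$ is $t^{q-2}$ times a tame series. Its coefficient of $t^{\delta-1}$ is then zero if $\delta<q-1$, and otherwise is an element of $\cR$ that is $O(Z^{-3(\delta-q+1)})$. We conclude by \eqref{eq:transfer} and \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
The estimate for $g_{n,\delta}=2^{-\delta}\tilde g_{n,\delta}$ was obtained in Section~\ref{sec:sing}. The bipartite non-SYK graphs are among the non-SYK graphs, so Prop.~\ref{prop:conn} gives
\[
0\leq g_{n,\delta}-c_{n,\delta}\leq\tilde g_{n,\delta}-\tilde c_{n,\delta}=O\bigl(n^{-3(q-2)/2}\,g_{n,\delta}\bigr).
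\]
Since $3(q-2)/2\geq3/2$, the estimate \eqref{eq:main} holds for $c_{n,\delta}$ and $2^{-\delta}\tilde c_{n,\delta}$ as well.
\end{proof}

\section*{Concluding remarks}

The hypothesis $q\geq3$ is used only through the exponent $(q-2)j$ in \eqref{eq:WA}. A cut made of $2j$ color-0 edges costs at least $(q-2)j$ powers of $t$, and each power of $t$ is worth a factor $n^{3/2}$. For $q=2$ this cost vanishes: Sections~\ref{sec:match} and~\ref{sec:enum} remain valid, but the argument of Section~\ref{sec:conn} does not apply.

The kernel decomposition of \cite{FLT} also describes what a typical graph looks like, and it is used there to determine the topology of the associated triangulation. We have not addressed these further results. The present argument shows that this description is not needed for the enumeration.

\end{document}
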